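\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\an{\mathrm{an}}
\def\bd{\mathrm{bd}}
\def\con{\mathrm{con}}
\def\Rbd{\calR^{\bd}}
\def\Gcon{\Gamma_{\con}}
\def\GLcon{\Gamma^L_{\con}}

\begin{document}

\title{Quasi-unipotence of $F$-crystals via bounded vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof that overconvergent $F$-isocrystals over $k((t))$
are quasi-unipotent, for any field $k$ of characteristic $p>0$. The proof
consists of estimates on Laurent series, and applies to all
$(F,\nabla)$-modules over the Robba ring.
\end{abstract}

Kedlaya \cite{ked1} proved the conjecture of Crew \cite{crew} that
overconvergent $F$-isocrystals over $k((t))$ are quasi-unipotent. We give an
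elementary proof of this theorem. It yields at no extra cost the stronger
statement for $(F,\nabla)$-modules over the Robba ring, which is due to
Andr\'e \cite{andre}, Mebkhout \cite{meb} and Kedlaya \cite{ked2}.

The earlier proofs known to us rest on one of two theories. Andr\'e and
Mebkhout use the Christol--Mebkhout structure theory of $p$-adic
differential equations. Kedlaya classifies Frobenius modules over a large
extension of the Robba ring, descends the resulting slope filtration, and
applies Tsuzuki's theorem on unit-root crystals \cite{tsu1} to the graded
pieces. The streamlined proof of the slope filtration theorem in \cite{ked3}
still needs the large ring, the classification and the descent. The recent
proof of Ansch\"utz, Bosco, Le~Bras, Rodr\'{\i}guez Camargo and Scholze
\cite{ablrs} replaces Tsuzuki's argument by the geometry of de Rham stacks,
and uses the classification of vector bundles on the Fargues--Fontaine curve.

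We keep the plan of reducing to the unit-root case, which comes from
\cite{tsu2} and \cite{ked1}, but we carry out the reduction inside the Robba
ring, so there is nothing to classify or descend. Frobenius transports a norm
on one circle to a sequence of circles approaching the boundary. We show
that, once these norms are scaled to keep the determinant balanced, some
nonzero vector is bounded for all of them. Otherwise, by compactness, the
norms of every polynomial vector would grow exponentially, and lattice
reduction shows that they do not. In an irreducible module the bounded
vectors then provide a unit-root lattice. This argument, in
Section~\ref{sec:bounded}, is the main new point.
Section~\ref{sec:small} contains a short iteration which settles the
unit-root case, so Tsuzuki's theorem is not assumed either.

Let $\calO$ be a complete discrete valuation ring of characteristic $0$, with
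uniformizer $\pi$, fraction field $E$ and residue field $k$ of characteristic
$p$. Normalize $|p|=p^{-1}$ and put $K=k((t))$. For a Laurent series
$x=\sum_{i\in\ZZ}x_it^i$ over $E$ and $s\geq 0$, put
\[
|x|_s=\sup_i |x_i|p^{-si}\in[0,\infty].
\]
For vectors and matrices, take the maximum over the entries. Let $\calR_r$ be
the ring of series convergent for $p^{-r}\leq|t|<1$, and let
$\calR=\bigcup_{r>0}\calR_r$ be the Robba ring. Let $\Rbd$ and $\Gcon$ be the
subrings of $\calR$ defined by $|x|_0<\infty$ and $|x|_0\leq1$. The ring
$\Gcon$ is a henselian discrete valuation ring with uniformizer $\pi$,
residue field $K$ and fraction field $\Rbd$ \cite[\S1.1]{ked3}. For $L/K$
finite separable, let $\GLcon$ be its finite unramified extension with
residue field $L$, and put $\calR^L=\GLcon\otimes_{\Gcon}\calR$. In
\cite{ked1}, $\calR$ and $\calR^L$ are written $\Gamma_{\an,\con}$ and
$\Gamma^L_{\an,\con}$.

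Fix a power $q>1$ of $p$ and an endomorphism $\sigma$ of $\calO$ lifting the
$q$-th power map. Extend it to the standard Frobenius
$\sigma(\sum x_it^i)=\sum\sigma(x_i)t^{qi}$, and put $\theta=t\,d/dt$. These
extend uniquely to a Frobenius lift and a derivation of $\GLcon$, hence act
on $\calR^L$, and satisfy $\theta\sigma=q\sigma\theta$. An
\emph{$(F,\nabla)$-module} over $\calR$ is a finite free module $M$ with a
$\sigma$-linear map $F$ carrying bases to bases, and an additive map $\nabla$
such that $\nabla(fv)=\theta(f)v+f\nabla v$ and $\nabla F=qF\nabla$.

\begin{theorem}\label{thm:main}
Let $M$ be an $(F,\nabla)$-module over $\calR$. There are a filtration of $M$
by $(F,\nabla)$-submodules, with free successive quotients, and a finite
separable extension $L$ of $K$, such that each successive quotient acquires
over $\calR^L$ a basis killed by $\nabla$. If $k$ is algebraically closed,
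$F$ acts on these bases by matrices over $E$.
\end{theorem}

In other words, $M$ becomes unipotent over $\calR^L$. The main theorem of
\cite{ked1} is the case where $M$ comes from an $(F,\nabla)$-crystal over
$\Gcon$. As there, one can pass to other Frobenius lifts by
\cite[Theorem~3.4.10]{tsu2}.

We use the basic properties of the norms freely. For $0<s\leq r$, the norm
$|\cdot|_s$ is multiplicative on $\calR_r$. The function $\log|x|_s$ is
convex in $s$, and $|x|_s\to|x|_0$ as $s\to0$ for $x\in\calR$. Also
$|\sigma(x)|_{s/q}=|x|_s$ and $|\theta x|_s\leq|x|_s$. Beyond these, we need
only the following standard facts.
\begin{enumerate}
\item[(A)] The units of $\calR$ are the nonzero elements of $\Rbd$. A
saturated submodule of a finite free $\calR$-module is finite free, with free
quotient (Lazard \cite{lazard}; see \cite[\S1.1]{ked3}).
\item[(B)] If $k$ is algebraically closed, then $\GLcon$ is isomorphic as an
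$\calO$-algebra to the ring $\Gcon$ in a new variable $u$
\cite[\S3]{matsuda}.
\item[(C)] (Hahn--Banach \cite{ingleton}.) On a vector space with an
ultrametric seminorm over a complete discretely valued field, given $v$ with
$|v|=1$, there is a linear form $\lambda$ with $\lambda(v)=1$ and
$|\lambda(x)|\leq|x|$ for all $x$.
\item[(D)] (Lang; see \cite[Proposition~4.1.1]{katz}.) Let $B$ be an
invertible matrix over a separably closed field of characteristic $p$, and
$Q>1$ a power of $p$. Then $U^{-1}BU^{(Q)}=I$ for some invertible $U$, where
$U^{(Q)}$ is the entrywise $Q$-th power.
\end{enumerate}

\section{Finding a bounded vector}\label{sec:bounded}

The connection plays no role in this section until its last proposition. Let
$M=\calR^n$ with $n\geq1$, and let $Fv=A\sigma(v)$ with $A$ invertible. Fix
any rational $r>0$ such that $A$ and $A^{-1}$ have entries in $\calR_r$. For
$j\geq0$ put
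\[
r_j=r/q^j,\qquad A_j=A\,\sigma(A)\cdots\sigma^{j-1}(A),\qquad
\alpha=|\det A|_0^{1/n}.
\]
Thus $A_0=I$, and $A_j$ is the matrix of $F^j$. Define
\[
\|v\|_j=\alpha^j\,|A_j^{-1}v|_{r_j}.
\]
This makes sense for all $j\geq 0$ if $v\in\calR_r^n$, and for all large $j$
if $v\in M$. Call $v\in M$ \emph{bounded} if $\limsup_j\|v\|_j<\infty$.

We record two estimates. First, $A_{i+j}=A_i\sigma^i(A_j)$ and
$|\sigma^i(A_j^{\pm1})|_{r_{i+j}}=|A_j^{\pm1}|_{r_j}$. Hence there are
constants $c_j$, independent of $i$ and $v$, with
\begin{equation}\label{eq:compare}
c_j^{-1}\|v\|_{i+j}\leq\alpha^i|A_i^{-1}v|_{r_{i+j}}\leq c_j\|v\|_{i+j}.
\end{equation}
Second, $\log|\det A|_s$ and its negative are both convex on $(0,r]$, so
$|\det A|_s=\alpha^np^{\beta s}$ there for some $\beta$. Therefore the numbers
\[
\delta_j=\alpha^{nj}|\det A_j^{-1}|_{r_j}=p^{-\beta(r_1+\cdots+r_j)}
\]
lie between $p^{-|\beta|r}$ and $p^{|\beta|r}$. Expanding a determinant gives
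\begin{equation}\label{eq:det}
\delta_j\,|\det(v_1,\dots,v_n)|_{r_j}\leq\|v_1\|_j\cdots\|v_n\|_j.
\end{equation}

The first two lemmas concern polynomial vectors.

\begin{lemma}\label{lem:reduce}
For each $m\geq0$ there is a nonzero $v\in E[t]^n$ with
$\|v\|_m\leq\delta_m^{1/n}\|v\|_0$.
\end{lemma}
\begin{proof}
Put $s=r_m$ and $B=A_m^{-1}$. Consider the matrices $P=(v_1,\dots,v_n)$ over
$E[t]$ with $\det P(0)=1$ and $|\det P|_s=1$; the identity is one of them.
The product $\prod_i|Bv_i|_s$ is at least $|\det B|_s>0$. It lies in the group
$|\pi|^{\ZZ}p^{s\ZZ}$ of norms of monomials $at^d$ ($a\in E^\times$,
$d\in\ZZ$), which is discrete because $s$ is rational. So we may choose $P$
to minimize it.

Suppose the minimum exceeds $|\det B|_s$. Scale each $Bv_i$ by a monomial to
have norm $1$. The scaled vectors have determinant of norm less than $1$, so
they become linearly dependent over the domain
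$\{f\in\calR_s:|f|_s\leq1\}/\{f:|f|_s<1\}$. This gives $f_i\in\calR_s$ with
\[
\Bigl|\sum_if_iBv_i\Bigr|_s<1=\max_i|f_i|_s|Bv_i|_s.
\]
The relation persists if we delete from each $f_i$ the terms $\mu$ with
$|\mu|_s|Bv_i|_s<1$. Finitely many terms remain. Take one of least degree,
occurring in $f_1$ say, and divide all the $f_i$ by it. Now the $f_i$ are
polynomials, $f_1(0)=1$, $|f_1|_s=1$, and $v_1'=\sum_if_iv_i$ satisfies
$|Bv_1'|_s<|Bv_1|_s$. Replacing $v_1$ by $v_1'$ multiplies $\det P$ by $f_1$,
so this contradicts minimality.

Thus $\prod_i\|v_i\|_m=\delta_m$, whereas
$\prod_i\|v_i\|_0\geq|\det P|_r\geq|\det P(0)|=1$. One of the $v_i$ therefore
has the required property.
\end{proof}

\begin{lemma}\label{lem:max}
There is $C\geq1$ such that $\|v\|_i\leq C\|v\|_{i+1}$ for all $v\in E[t]^n$
and all $i\geq0$.
\end{lemma}
\begin{proof}
For $v\neq0$ put $\rho_i=\|v\|_i/\|v\|_{i+1}$. Since $v$ is a polynomial
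vector, $|v|_{r_0}\leq|v|_{r_1}$. Since $r_i-r_{i+1}=q(r_{i+1}-r_{i+2})$,
convexity gives, for $x=A_i^{-1}v$,
\[
\bigl(|x|_{r_{i+1}}/|x|_{r_{i+2}}\bigr)^q\leq|x|_{r_i}/|x|_{r_{i+1}}.
\]
By (\ref{eq:compare}) for $j=0,1,2$, these two inequalities yield
$\rho_0\leq C$ and $\rho_{i+1}^q\leq C\rho_i$, with $C\geq1$ independent of
$v$ and $i$. As $q\geq2$, induction gives $\rho_i\leq C$.
\end{proof}

The next two lemmas describe what would happen if there were no bounded
vector. The first is a compactness argument.

\begin{lemma}\label{lem:compact}
Suppose $M$ has no nonzero bounded vector. Then for each $\eta>0$ there is
$l\geq2$ such that
\[
\|w\|_1\leq\eta\max_{0\leq j\leq l}\|w\|_j
\qquad\text{for all }w\in\calR_r^n.
\]
\end{lemma}
\begin{proof}
If not, there are nonzero $w_l\in\calR_r^n$, for $l\geq2$, with
$\|w_l\|_j\leq\eta^{-1}\|w_l\|_1$ for $0\leq j\leq l$. Scale $w_l$ so that,
among the terms of its entries, one of largest $|\cdot|_{r_1}$-norm is
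$t^{d_l}$, with coefficient $1$. For $j=0$ and $j=2$, (\ref{eq:compare}) gives
\[
p^{-d_lr_j}\leq|w_l|_{r_j}\leq c_jc_1\eta^{-1}p^{-d_lr_1}.
\]
As $r_0>r_1>r_2$, the integers $d_l$ are bounded. Pass to a subsequence on
which $d_l=d$ is constant and the term $t^d$ occurs in a fixed entry. Then
\[
\limsup_l\|w_l\|_j\leq c:=c_1\eta^{-1}p^{-dr_1}\qquad\text{for every }j\geq0.
\]
In particular the sequence $(w_l)$ is bounded for each norm $|\cdot|_{r_j}$.

By (C), there is a linear form $\lambda$ on the bounded sequences in $E$ with
$\lambda(1,1,\dots)=1$ and $|\lambda((a_l))|\leq\limsup_l|a_l|$. Apply it to
$(w_l)$ coefficient by coefficient, and call the result $w$. Then
$|w|_{r_j}<\infty$ for all $j\geq 0$, so $w\in\calR_{r_1}^n$. Also $w\neq0$,
since it contains the term $t^d$. For $j\geq1$, each coefficient of
$A_j^{-1}w_l$ is an infinite linear combination of coefficients of $w_l$,
which converges uniformly in $l$. Hence $\lambda$ carries the sequence
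$(A_j^{-1}w_l)$ to $A_j^{-1}w$, and $\|w\|_j\leq c$. So $w$ is bounded, a
contradiction.
\end{proof}

A left inverse of Frobenius carries this inequality to all the other circles.

\begin{lemma}\label{lem:shift}
Suppose $M$ has no nonzero bounded vector. Then for each $\eta>0$ there is
$l\geq2$ such that
\[
\|v\|_{i+1}\leq\eta\max_{0\leq j\leq l}\|v\|_{i+j}
\qquad\text{for all }v\in\calR_r^n\text{ and all }i\geq0.
\]
\end{lemma}
\begin{proof}
Take the $l$ given by Lemma~\ref{lem:compact} for $p^{-r}\eta$. Fix $i$ and
$v\neq0$, and put $Q=q^i$. There is an additive map $\lambda:E\to E$ with
\[
\lambda(1)=1,\qquad\lambda(\sigma^i(a)b)=a\lambda(b),\qquad
|\lambda(b)|\leq|b|.
\]
For $k$ perfect this is $\sigma^{-i}$; in general, apply (C) to $E$ as a
vector space over $\sigma^i(E)$. Put
$\psi(\sum x_dt^d)=\sum\lambda(x_{Qd})t^d$. Then $\psi$ maps $\calR_{r_i}$ to
$\calR_r$, and
\[
\psi(\sigma^i(f)x)=f\psi(x),\qquad|\psi(x)|_{r_j}\leq|x|_{r_{i+j}}.
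\]

Let $at^d$ be a term of largest $|\cdot|_{r_{i+1}}$-norm in the entries of
$A_{i+1}^{-1}v$. Choose $0\leq b<Q$ with $Q\mid d+b$, and put
$\mu=a^{-1}t^b$ and $w=\psi(\mu A_i^{-1}v)\in\calR_r^n$. Then
$A_j^{-1}w=\psi(\mu A_{i+j}^{-1}v)$, so
\[
\|w\|_j\leq\alpha^{-i}|\mu|_{r_{i+j}}\|v\|_{i+j}\qquad(j\geq0).
\]
Equality holds for $j=1$, because $\psi$ sends the largest term $t^{d+b}$ to
$t^{(d+b)/Q}$. All the numbers $|\mu|_{r_{i+j}}$ lie between
$p^{-r}|a|^{-1}$ and $|a|^{-1}$. So the inequality of
Lemma~\ref{lem:compact} for $w$ gives the one claimed for $v$.
\end{proof}

\begin{prop}\label{prop:bounded}
The module $M$ contains a nonzero bounded vector.
\end{prop}
\begin{proof}
Suppose not. Take $C$ from Lemma~\ref{lem:max}, and $l$ from
Lemma~\ref{lem:shift} with $\eta=1/(2C)$. For every nonzero $v\in E[t]^n$ and
every $i\geq0$,
\[
\|v\|_i\leq C\|v\|_{i+1}\leq\tfrac12\max_{0\leq j\leq l}\|v\|_{i+j}.
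\]
So from any index we can at least double the norm by advancing at most $l$
places. Let $m=hl$ with $h\geq1$. Start at $0$ and advance in this way until
the index first exceeds $m-l$. This takes at least $h$ moves, and ends at
some $i$ with $m-l<i\leq m$. By Lemma~\ref{lem:max},
\[
\|v\|_m\geq C^{-l}\|v\|_i\geq C^{-l}2^h\|v\|_0.
\]
Here $C$ and $l$ do not depend on $v$ or $h$. Since the $\delta_m$ are
bounded, this contradicts Lemma~\ref{lem:reduce} for large $h$.
\end{proof}

We now bring in the connection. Suppose a saturated submodule of an
$(F,\nabla)$-module is stable under $F$ and $\nabla$. Then it and the quotient
are again $(F,\nabla)$-modules: they are free by (A), and the diagonal blocks
of an invertible block triangular matrix are invertible. Call $M\neq0$
\emph{irreducible} if its only such submodules are $0$ and $M$.

\begin{prop}\label{prop:lattice}
Let $M$ be an irreducible $(F,\nabla)$-module of rank $n$ over $\calR$. There
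are $c\in E^\times$ and a basis of $M$ on which $F$ and $\nabla$ act by
matrices over $\Rbd$, and $cF^n$ acts by a matrix invertible over $\Gcon$.
\end{prop}
\begin{proof}
Write $\nabla v=\theta v+Nv$, and take $r$ small enough that $N$ also has
entries in $\calR_r$. Put $\nu(v)=\limsup_j\|v\|_j$, and let $M^{\bd}$ be the
set of bounded vectors. It is a vector space over $\Rbd$, on which
$\nu(fv)=|f|_0\nu(v)$. From $A_{j+1}=A\sigma(A_j)$ we get
$\|Fv\|_{j+1}=\alpha\|v\|_j$, so $\nu(Fv)=\alpha\nu(v)$. The relation
$\nabla F^j=q^jF^j\nabla$ says that $NA_j+\theta A_j=q^jA_j\sigma^j(N)$. So
for $x=A_j^{-1}v$ we have
\[
A_j^{-1}\nabla v=\theta x+q^j\sigma^j(N)x,
\]
whence $\|\nabla v\|_j\leq\max\{1,|N|_r\}\|v\|_j$. Thus $M^{\bd}$ is stable
under $F$ and $\nabla$, and so is the saturation of its $\calR$-span. By
Proposition~\ref{prop:bounded} and irreducibility, this saturation is $M$.

Choose $e_1,\dots,e_n\in M^{\bd}$ linearly independent over $\calR$. Letting
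$j\to\infty$ in (\ref{eq:det}) gives
\[
|\det(v_1,\dots,v_n)|_0\leq p^{|\beta|r}\,\nu(v_1)\cdots\nu(v_n)
\qquad(v_i\in M^{\bd}).
\]
So $\det(e_1,\dots,e_n)$ is a nonzero element of $\Rbd$, hence a unit, and
the $e_i$ form a basis of $M$. The same inequality and Cramer's rule show
that if $v=\sum f_ie_i$ is bounded, then $\max_i|f_i|_0$ is at most a
constant times $\nu(v)$. Consequently $M^{\bd}=\bigoplus\Rbd e_i$, and
$\Lambda=\{v:\nu(v)\leq1\}$ lies between two multiples of
$\bigoplus\Gcon e_i$ by powers of $\pi$. Hence $\Lambda$ is free over
$\Gcon$, and a basis of $\Lambda$ is a basis of both $M^{\bd}$ and $M$.

Choose $c\in E$ with $|c|=|\det A|_0^{-1}=\alpha^{-n}$. Then $cF^n$ preserves
$\nu$, so it acts on a basis of $\Lambda$ by a matrix over $\Gcon$. The
determinant of this matrix is $c^n\det(A_n)\,\sigma^n(f)/f$, where the unit
$f$ is the determinant of the change of basis. Its norm $|\cdot|_0$ is
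$\alpha^{-n^2}\alpha^{n^2}=1$, so the matrix is invertible over $\Gcon$.
\end{proof}

\section{Trivializing a small connection}\label{sec:small}

This section concerns the connection alone. Call a square matrix $N$ over
$\Rbd$ \emph{nearly trivial} if $|NV+\theta V|_0$ can be made arbitrarily
small with $V$ a matrix over $\Gcon$ and $V\equiv I\pmod{p^4}$. Such an $N$
satisfies $|N|_0\leq p^{-4}$, because $|\theta V|_0\leq p^{-4}$ and $V$ is
invertible over $\Gcon$. We show that these approximate solutions force an
exact one.

Let $\phi$ be the $E$-linear substitution $t\mapsto t^p$, so that
$\theta\phi=p\phi\theta$. The following lemma writes a nearly trivial
connection as the pullback under $\phi$ of one which is small on a wider
annulus.

\begin{lemma}\label{lem:ante}
Let $N$ be nearly trivial, with $|N|_s\leq p^{-1}$ for some $s>0$, and put
$s'=\max\{3s/2,\,ps-1\}$. There are a matrix $X$ over $\Gcon$ with no
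constant term, and a nearly trivial matrix $N'$, such that $|X|_0$, $|X|_s$
and $|N'|_{s'}$ are at most $p^{-1}$ and
\[
N(I+X)+\theta X=(I+X)\,p\phi(N').
\]
\end{lemma}
\begin{proof}
The set of matrices $Y$ of Laurent series with $|Y|_0\leq p^{-4}$ and
$|Y|_s\leq p^{-1}$ is complete for $\max\{|\cdot|_0,|\cdot|_s\}$. It contains
$N$, and its elements have entries in $\Gcon$. Each such $Y$ is uniquely
$Z-\theta X$, where $Z$ involves only exponents divisible by $p$ and $X$ only
exponents prime to $p$. For either norm, $|Y|=\max\{|Z|,|X|\}$. Therefore
\[
Y\longmapsto N+NX-XZ
\]
maps the set to itself and multiplies distances by at most $p^{-1}$. Its
fixed point satisfies $N(I+X)+\theta X=(I+X)Z$. Define $N'$ by
$Z=p\phi(N')$.

Given $V\equiv I\pmod{p^4}$, put $W=(I+X)^{-1}V$. Then
$W\equiv I\pmod{p^4}$ and
\[
ZW+\theta W=(I+X)^{-1}(NV+\theta V).
\]
Let $\phi(V')$ be the part of $W$ with exponents divisible by $p$, so that
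$V'\equiv I\pmod{p^4}$. The corresponding part of $ZW+\theta W$ is
$p\phi(N'V'+\theta V')$. Hence
$|N'V'+\theta V'|_0\leq p\,|NV+\theta V|_0$, and $N'$ is nearly trivial.

It follows that $|N'|_0\leq p^{-4}$; also $|N'|_{ps}=p|Z|_s\leq1$. The first
bound shows that the terms of $N'$ of nonnegative degree have
$|\cdot|_{s'}$-norm at most $p^{-1}$. For $i\geq1$, the coefficient of
$t^{-i}$ has $p$-adic valuation at least $\max\{4,psi\}$. This is at least
$1+s'i$, because
\[
\max\{4,psi\}\geq\tfrac14\cdot4+\tfrac34\cdot psi\geq1+\tfrac32si
\qquad\text{and}\qquad psi\geq1+(ps-1)i.
\]
So $|N'|_{s'}\leq p^{-1}$.
\end{proof}

\begin{prop}\label{prop:trivial}
If $N$ is nearly trivial, there is a matrix $U\equiv I\pmod p$ over $\Gcon$
with $NU+\theta U=0$.
\end{prop}
\begin{proof}
Put $N_0=N$. Since $|N|_0\leq p^{-4}$, we have $|N_0|_{s_0}\leq p^{-1}$ for
some $s_0>0$. Apply Lemma~\ref{lem:ante} repeatedly, obtaining $X_j$,
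$N_{j+1}$ and $s_{j+1}$ from $N_j$ and $s_j$. As $s_{j+1}\geq3s_j/2$,
eventually $s_j>1$. As $s_{j+1}-1\geq p(s_j-1)$, there is then $s>0$ with
$s_j\geq p^js$ for all $j$. By convexity, $\phi^j(X_j)$ and $\phi^j(N_j)$
have norm $|\cdot|_e$ at most $p^{-1}$ for every $e\in[0,s]$.

Put $U_j=(I+X_0)\,\phi(I+X_1)\cdots\phi^{j-1}(I+X_{j-1})$. By induction,
\begin{equation}\label{eq:product}
NU_j+\theta U_j=p^jU_j\phi^j(N_j).
\end{equation}
Every exponent occurring in $\phi^j(X_j)$ has absolute value at least $p^j$.
Using the bound at $0$ for positive exponents and the bound at $s$ for
negative ones, we get $|\phi^j(X_j)|_{s/2}\leq p^{-p^js/2}$. So the $U_j$
converge under $|\cdot|_{s/2}$ to a matrix $U$. The bounds
$|U_j-I|_0\leq p^{-1}$ and $|U_j-I|_s\leq p^{-1}$ pass to the limit
coefficientwise, so $U$ has entries in $\Gcon$ and $U\equiv I\pmod p$. The
right side of (\ref{eq:product}) tends to $0$ under $|\cdot|_{s/2}$, so
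$NU+\theta U=0$.
\end{proof}

\section{Proof of the main theorem}

By induction on the rank, $M$ has a filtration with irreducible successive
quotients. We may take the compositum of the fields $L$ found for these
quotients, so we may assume that $M$ is irreducible, of rank $n$. Choose $c$
and a basis as in Proposition~\ref{prop:lattice}. Let $B$ and $N$ be the
matrices of $cF^n$ and $\nabla$, and put $\tau=\sigma^n$ and $Q=q^n$. A change
of basis by $U$ replaces $B$ by $U^{-1}B\tau(U)$, and $N$ by
$U^{-1}(NU+\theta U)$.

We first arrange that $B\equiv I\pmod{p^4}$, by a change of basis over
$\GLcon$ for some finite separable $L/K$. By (D) we can achieve
$B\equiv I\pmod\pi$. If $B=I+\pi^mX$ with $m\geq1$, then changing basis by
$I+\pi^mY$ achieves $B\equiv I\pmod{\pi^{m+1}}$ provided that
\[
Y-(\tau(\pi)/\pi)^m\,Y^{(Q)}\equiv X\pmod\pi.
\]
This is a separable equation for each entry of $Y$ modulo $\pi$, so it can be
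solved after enlarging $L$. Finitely many such steps suffice.

Now $N$ has entries in $\GLcon[1/p]$. Put
$B_j=B\,\tau(B)\cdots\tau^{j-1}(B)$, the matrix of $(cF^n)^j$. The
compatibility of $F$ and $\nabla$ gives
\begin{equation}\label{eq:approx}
B_j\equiv I\pmod{p^4},\qquad
NB_j+\theta B_j=Q^jB_j\tau^j(N)\longrightarrow0
\quad\text{$\pi$-adically}.
\end{equation}
From (\ref{eq:approx}) alone we will deduce that $NU+\theta U=0$ for some
$U\equiv I\pmod p$ over $\GLcon$. Such a $U$ is invertible, so its columns
form the required basis.

Suppose first that $k$ is algebraically closed. By (B), $\GLcon$ is the ring
$\Gcon$ in a variable $u$. Put $\theta_u=u\,d/du$ and $g=\theta(u)/u$. Then
$\theta=g\theta_u$. Indeed, an $\calO$-linear derivation of $\GLcon$ which
kills $u$ vanishes modulo $\pi$, since $L=L^p[u]$; dividing by $\pi$ and
repeating shows that it is zero. Moreover $g$ is a unit of $\GLcon$, because
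$g\theta_u(t)=t$. By (\ref{eq:approx}), $g^{-1}N$ is nearly trivial with
respect to $u$, and Proposition~\ref{prop:trivial} supplies $U$. On the new
basis, the matrix of $F$ has entries in $\GLcon[1/p]$, and these are killed
by $\theta$ because $\nabla F=qF\nabla$. They are therefore killed by
$\theta_u$, and lie in $E$.

For general $k$, embed $\calO$ in a complete discrete valuation ring $\calO'$
with uniformizer $\pi$ and algebraically closed residue field, and form
$\Gcon'$ from $\calO'$. The ring $S=\GLcon\otimes_{\Gcon}\Gcon'$ is finite
\'etale over the henselian ring $\Gcon'$, so it is a finite product of
unramified extensions of $\Gcon'$. In each factor (\ref{eq:approx}) still
holds. The construction of $U$ just given, which did not use Frobenius,
yields $U'\equiv I\pmod p$ over $S$ with $NU'+\theta U'=0$. By (C) there is
an $\calO$-linear map $\lambda:\calO'\to\calO$ with $\lambda(1)=1$. Applied
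to coefficients, it gives a $\Gcon$-linear map $\Gcon'\to\Gcon$. This induces
a $\GLcon$-linear map $S\to\GLcon$ which fixes $1$ and commutes with
$\theta$. The image $U$ of $U'$ satisfies $U\equiv I\pmod p$ and
$NU+\theta U=0$. This proves Theorem~\ref{thm:main}.

\section*{Acknowledgments}

Several ingredients are borrowed. The statement of
Proposition~\ref{prop:lattice} is a known consequence of Kedlaya's slope
filtration theorem \cite{ked2}. Lemma~\ref{lem:reduce} adapts the classical
reduction of polynomial lattices, which goes back to Dedekind and Weber. The
operator $\psi$ and the study of growth near the boundary of a disc are due
to Dwork. Growth conditions have been used to describe lattices in modules
already known to be \'etale, for instance by Berger and Breuil \cite{bb}.
The last two sections reprove Tsuzuki's theorem, and the preliminary step of
making $B$ close to $I$ is his \cite{tsu1}; Christol gave another proof of
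that theorem in \cite{christol}. Lemma~\ref{lem:ante} is an explicit
case of the Frobenius antecedents of Christol and Dwork \cite{cd}.

\end{document}
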